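\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\wt}{\widetilde}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ZZ}{{\mathbb Z}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{conv}{Conventions}

\begin{document}
\title{Deep slice knots in contractible $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 57K10, Secondary: 57K40}
\keywords{Concordance, deep slice knot, Casson tower, universal cover.}

\begin{abstract}
We consider knots that are slice in a $4$-manifold but not in a collar of its
boundary. We show that one slice disk with homotopically essential boundary
gives rise to null-homotopic slice knots whose lifts to the universal cover
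realise every classical concordance class. This answers Akbulut's Problem~1.95
on Kirby's list in the topological category. It also answers it in the smooth
category for contractible manifolds without $3$-handles, where the knots can
even be chosen topologically slice in the collar.
\end{abstract}

\maketitle

\section{Introduction}
A slice disk in the $4$-ball can always be pushed into a collar of the boundary.
This fails in other $4$-manifolds. Following Klug and Ruppik~\cite{KR21}, a knot
in $Y=\partial X$ is called \emph{deep slice} if it bounds a disk in $X$ but not
in $Y\times I$. The obvious examples are the slice knots that are not
null-homotopic in $Y$, such as the belt circle of the $2$-handle of a Mazur
manifold.

Akbulut asked what happens once these examples are
excluded~\cite[Problem 1.95]{Ki97}:
\emph{Is there a homology sphere $Y\neq S^3$ in which every null-homotopic knot
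that is slice in some contractible $4$-manifold bounded by $Y$ is already slice
in $Y\times I$?}
Klug and Ruppik found null-homotopic deep slice knots for every manifold
obtained by attaching one or more $2$-handles to $B^4$, but such a manifold is
never contractible. Yildiz~\cite{Yi18} has locally flat examples for a Mazur
manifold. Most recently, McConkey, St.~Clair, Wells, and Zhang~\cite{MSWZ26}
used Heegaard Floer homology to give smooth examples for $1/n$-surgeries on a
class of slice knots. We prove the following.

\begin{thmintro}
Let $W$ be a compact contractible $4$-manifold with boundary $Y\neq S^3$.
\begin{enumerate}
\item Infinitely many topological concordance classes of null-homotopic knots in
$Y$ are topologically slice in $W$.
\item If $W$ is smooth and has no $3$-handles, then infinitely many smooth
concordance classes of knots in $Y$ are both smoothly slice in $W$ and
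topologically slice in $Y\times I$.
\end{enumerate}
\end{thmintro}

Every homology sphere bounds a contractible topological manifold~\cite{Fr82}, so
in the topological category the answer to Akbulut's question is no. In the smooth
category the question only has content when $Y$ bounds a smooth contractible
manifold $W$. Here we obtain the same answer whenever $W$ contains a smooth disk
whose boundary is essential in $Y$. This covers all $W$ without $3$-handles, and
the $1/n$-surgeries on all nontrivial slice knots. We know of no smooth $W$ for
which the hypothesis fails, but we have not been able to remove it.

The mere existence of a null-homotopic deep slice knot under this hypothesis can
also be obtained from the Wall self-intersection invariant, by the arguments
of~\cite{KR21,Yi18}. That invariant vanishes on the knots in~(2), as does every
other invariant of topological concordance. We use instead the idea by which
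Boden and Nagel~\cite{BN17} showed that virtually slice classical knots are
slice: a disk in $Y\times I$ lifts to the universal cover, and the cover can be
embedded in $S^3\times I$. This idea was first applied to non-local knots by
Nagel, Orson, Park, and Powell~\cite{NOPP19}. Our main result,
Theorem~\ref{thm:main}, says that sliceness in $W$ puts no restriction on the
concordance class of the lifted knot. If the knot is also required to be
topologically slice in $Y\times I$, then exactly the topologically slice classes
occur.

The paper is laid out as follows. Subsection~\ref{sub:lifts} sets up the
obstruction from the universal cover, and Subsection~\ref{sub:towers} examines
Casson towers in covering spaces. The main result and the theorem above are
proved in Subsection~\ref{sub:main}. In Section~\ref{sec:handlebodies}, we treat
arbitrary $4$-manifolds without $3$-handles, and we show that the manifolds
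$\natural^r S^1\times B^3$ are the only Stein domains without null-homotopic deep
slice knots.

\begin{conv}
Manifolds and knots are oriented, $I=[0,1]$, and $Y$ is a closed connected
$3$-manifold. Disks, concordances, and $4$-manifolds are smooth unless they are
called topological, and topological submanifolds are locally flat. Contractible
$4$-manifolds are allowed to be topological unless they are called smooth. For a
classical knot $J$, we write $-J$ for its concordance inverse.
\end{conv}

\section{Deep slice knots and covering spaces}
In this section, we compare null-homotopic knots in $Y$ with classical knots by
passing to the universal cover $\wt Y$. We then build knots in a solid torus that
have a prescribed concordance class in $S^3$ and become slice in every nontrivial
cover of the solid torus.

\subsection{Lifts of null-homotopic knots}\label{sub:lifts}
\begin{definition}
Let $X$ be a compact $4$-manifold with boundary $Y$.
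\begin{enumerate}
\item A knot $K\subset Y$ is \emph{slice in $X$} if it bounds a properly embedded
disk in $X$. It is \emph{slice in $Y\times I$} if $K\times\{0\}$ bounds such a
disk in $Y\times I$.
\item An \emph{essential disk} in $X$ is a properly embedded disk whose boundary
is not null-homotopic in $Y$.
\end{enumerate}
\end{definition}

Boden and Nagel proved that the universal cover of a compact, connected, oriented
$3$-manifold with boundary $S^2$ embeds smoothly in the
$3$-ball~\cite[Section 2.3]{BN17}. We need this in the following form.

\begin{lemma}\label{lem:embed}
Every compact subset $C\subset\wt Y$ has a neighbourhood that admits an
orientation-preserving embedding in $S^3$.
\end{lemma}
\begin{proof}
Let $Y_0$ be the complement of an open ball in $Y$, so that $\wt Y_0$ is the
complement in $\wt Y$ of the lifts of that ball. Choose an orientation-preserving
embedding $\phi\colon\wt Y_0\to S^3$. For each boundary sphere $S$ of $\wt Y_0$,
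the set $\phi(\wt Y_0\sm S)$ is connected. Hence $\phi(S)$ bounds a ball that
meets $\phi(\wt Y_0)$ only in $\phi(S)$. Any two of these balls are disjoint,
because neither meets the boundary of the other. Diffeomorphisms of $S^2$ extend
over the $3$-ball, so we can extend $\phi$ over the finitely many lifted balls
whose closures meet $C$.
\end{proof}

A knot in an oriented $3$-manifold is \emph{local of type $J$} if it lies in a
$3$-ball and has the knot type $J$ in that ball.

\begin{definition}
A null-homotopic knot $K\subset Y$ \emph{unwinds to} the classical knot $J$ if a
lift $\wt K\subset\wt Y$ of $K$ is concordant in $\wt Y\times I$ to a local knot
of type $J$.
\end{definition}

Deck transformations preserve the orientation and permute the lifts transitively,
so the choice of lift does not matter.

\begin{lemma}\label{lem:obstruction}
Suppose that $K$ and $K'$ unwind to $J$ and $J'$.
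\begin{enumerate}
\item If $K$ is slice in $Y\times I$, then $J$ is slice.
\item If $K$ and $K'$ are concordant in $Y\times I$, then $J$ and $J'$ are
concordant.
\end{enumerate}
Both statements also hold for topological sliceness and topological concordance.
\end{lemma}
\begin{proof}
A slice disk for $K$ lifts to $\wt Y\times I$. Stack it with a concordance from
$\wt K$ to a local knot of type $J$, contained in a ball $B$. Apply
Lemma~\ref{lem:embed} to the union of $B$ and the projection of the resulting
disk to $\wt Y$. The product of the embedding with the identity of $I$ carries
the disk to a slice disk for $J$ in $S^3\times I$.

A concordance from $K$ to $K'$ lifts as well, since $K$ is null-homotopic. The
lift ends at some lift of $K'$, and we argue in the same way at both ends.
\end{proof}

\subsection{Casson towers}\label{sub:towers}
We recall what we need from~\cite{Ca86} and~\cite[Section 2]{Fr82}. A
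\emph{kinky handle} is a $2$-handle with finitely many self-plumbings, so its
core is an immersed disk. Its attaching circle has a \emph{preferred framing}, in
which the circle and its push-off bound surfaces in the kinky handle with
algebraic intersection number zero. This framing differs from the one that
extends over the normal bundle of the core by twice the signed number of double
points. The boundary of a kinky handle contains a standard framed link of
\emph{tips}. There is one tip for each double point, and it is homotopic to the
loop in the core that changes sheets there.

A \emph{Casson tower} of height one is a kinky handle. A tower of height $h+1$ is
obtained from one of height $h$ by attaching a kinky handle to each tip, with
matching framings. The new kinky handles form the \emph{top stage}, and their
tips are the tips of the new tower. Let $T$ be a Casson tower with attaching
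circle $c\subset\partial T$ and with $k$ tips. We use four facts.
\begin{enumerate}
\item[(T1)] The manifold $T$ is diffeomorphic to $\natural^k S^1\times B^3$, and
the tips represent the generators of $\pi_1(T)$ given by the
$1$-handles~\cite{Ca86,Fr82}.
\item[(T2)] Attaching ordinary $2$-handles along the framed tips turns $(T,c)$
into the $4$-ball with an unknot in its boundary~\cite{Ca86,Fr82}.
\item[(T3)] If $T$ has height at least six, then $c$ bounds a locally flat disk
in $T$~\cite{Fr82}. In fact height four is enough~\cite[Theorem A]{CP16}.
\item[(T4)] A topologically slice knot in $S^3$ is the attaching circle of a
smoothly embedded Casson tower in $B^4$ of any given height. This is due to
Quinn~\cite[Proposition 2.2.4]{Qu82}; see also~\cite[Theorem 5.2]{Go05}
and~\cite{Ra15}.
\end{enumerate}
An arbitrary knot in $S^3$ bounds a tower of height one in $B^4$, namely a
neighbourhood of a generically immersed disk.

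Call a tower \emph{balanced} if it has at least one tip and each core in its top
stage has equally many positive and negative double points. Every tower contains
a balanced tower of the same height with the same attaching circle. To find it,
add local kinks to the cores of the top stage and pass to thin neighbourhoods of
the new cores. The preferred framings are defined homologically, so they do not
change.

It is a familiar observation that a double point disappears in a cover to which
its loop does not lift. For towers it takes the following form.

\begin{lemma}\label{lem:tower}
Let $T$ be a balanced Casson tower, and let $\widehat T\to T$ be a regular cover
in which no tip lifts to a closed loop. Then every lift of the attaching circle
$c$ bounds a smoothly embedded disk in $\widehat T$.
\end{lemma}
\begin{proof}
Let $f\colon D^2\to T$ be a core in the top stage. If $f(u)=f(v)$ with $u\neq v$,
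then a path from $u$ to $v$ maps to a loop freely homotopic to a tip or its
inverse. Any lift of $f$ therefore separates $u$ from $v$, and so it is an
embedding. This proves the lemma in height one.

In greater height, let $T'\subset T$ be the union of the lower stages. By (T1),
the group $\pi_1(T')$ is generated by the attaching circles of the top stage, so
it maps trivially to $\pi_1(T)$. The given lift of $c$ thus lies in a
diffeomorphic copy of $T'$ in $\widehat T$. Lift the cores of the top stage so
that their boundaries lie on this copy. These lifts are embedded. They are
pairwise disjoint and meet the copy of $T'$ only along their boundaries, because
the same is true in $T$. Their tubular neighbourhoods are ordinary $2$-handles
attached along the tips of $T'$. Since $T$ is balanced, the framings are the
standard ones, and (T2) provides the disk.
\end{proof}

\subsection{Slice knots with a prescribed lift}\label{sub:main}
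By Lemma~\ref{lem:obstruction}, a knot that is slice in $Y\times I$ can only
unwind to a slice knot. Our main result shows that a single essential disk
removes every such restriction for knots that are slice in $X$.

\begin{theorem}\label{thm:main}
Let $X$ be a compact $4$-manifold with boundary $Y$ that contains an essential
disk. For every classical knot $J$, there is a null-homotopic knot
$K_J\subset Y$ such that:
\begin{enumerate}
\item $K_J$ is slice in $X$;
\item $K_J$ unwinds to $J$;
\item $K_J$ is topologically slice in $Y\times I$ if and only if $J$ is
topologically slice.
\end{enumerate}
If $X$ and the essential disk are only topological, then the same holds with
$K_J$ topologically slice in $X$.
\end{theorem}

The theorem of the introduction is contained in the next corollary. By a
\emph{Gordon manifold} we mean the contractible manifold obtained from the
exterior of a slice disk in $B^4$ by attaching a $2$-handle along a meridian of
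the slice knot~\cite{Gor75}. Its boundary is a $1/n$-surgery on that knot. These
are the manifolds considered in~\cite{MSWZ26}.

\begin{corollary}\label{cor:akbulut}
Let $W$ be a compact contractible $4$-manifold with boundary $Y\neq S^3$.
\begin{enumerate}
\item There is an infinite family of null-homotopic knots in $Y$ that are
topologically slice in $W$, none of which is topologically slice in $Y\times I$,
and no two of which are topologically concordant.
\item Suppose that $W$ is smooth and contains a smooth essential disk. Then the
knots in \textup{(1)} can be chosen smoothly slice in $W$. There is also an
infinite family of knots that are smoothly slice in $W$ and topologically slice
in $Y\times I$, none of which is smoothly slice in $Y\times I$, and no two of
which are smoothly concordant.
\item The hypothesis of \textup{(2)} holds if $W$ is smooth and has no
$3$-handles, or if $W$ is a Gordon manifold.
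\end{enumerate}
\end{corollary}
\begin{proof}
By the Poincar\'e conjecture, $\pi_1(Y)$ is nontrivial. Every knot in a homology
sphere is homotopic to one with trivial Alexander polynomial~\cite{AR99}, and such
a knot is topologically slice in the contractible manifold bounded by
$Y$~\cite[Theorem 11.7B]{FQ90}; see also~\cite{DOP22}. So $W$ contains a
topological essential disk. Apply Theorem~\ref{thm:main} to the connected sums of
$m\geq 1$ copies of the right-handed trefoil. These have distinct nonzero
signatures, and (1) follows from Lemma~\ref{lem:obstruction}.

For (2), use the smooth version of the theorem, first with the same knots and
then with an infinite family of topologically slice knots that is linearly
independent in the smooth concordance group~\cite{En95}.

For (3), note that the belt circle of a $2$-handle is slice. If $W$ has no
$3$-handles, then it is built from $Y\times I$ by attaching $2$-handles along the
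belt circles, followed by handles of higher index. The belt circles therefore
normally generate $\pi_1(Y)$, so one of them is essential. If $W$ is a Gordon
manifold, then $Y$ is a Dehn filling of a classical knot exterior, and the belt
circle is the core of the filling. Killing the core kills the meridian, so again
the belt circle normally generates $\pi_1(Y)$.
\end{proof}

A neighbourhood of an essential disk is a $4$-ball that meets $Y$ in a solid
torus $V$. This solid torus is unknotted in the boundary of the $4$-ball, but it
is covered nontrivially in $\wt Y$. We will prove Theorem~\ref{thm:main} with a
knot in $V$ that behaves differently in these two settings. For
$2\leq n\leq\infty$, let $V_n$ denote the connected $n$-fold cover of $V$.

\begin{lemma}\label{lem:pattern}
Let $V\subset S^3$ be an unknotted solid torus. For every classical knot $J$,
there is a null-homotopic knot $Q$ in the interior of $V$ such that:
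\begin{enumerate}
\item as a knot in $S^3$, $Q$ is concordant to $J$;
\item for $2\leq n\leq\infty$, every lift of $Q$ to $V_n$ is slice in
$V_n\times I$;
\item if $J$ is topologically slice, then $Q$ is topologically slice in
$V\times I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose a balanced Casson tower $T\subset B^4$ with attaching circle $J$. If $J$
is topologically slice, use (T4) to give it height six, and otherwise give it
height one. Enlarge $B^4$ by an exterior collar. Then $T$ lies in the interior of
$B^4$, and its attaching circle $c\subset M:=\partial T$ is joined to
$J\subset S^3$ by an embedded annulus $A$ with $A\cap T=c$.

We first put $T$ in a standard position. Let $\ell_1,\dots,\ell_k$ be the
generators of $\pi_1(T)$ from (T1). After sliding $1$-handles, we may assume that
the $1$-handles of $T$ represent
\[ s_1=\ell_1,\qquad s_i=\ell_1^{-1}\ell_i\quad (2\leq i\leq k). \]
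Homotopic arcs in a $4$-manifold are isotopic, so the $1$-handlebody $T$ is
standardly embedded in $B^4$. Consequently there is a trivial system of disks
$D=D_1\cup\dots\cup D_k$ in $B^4\sm T$, bounded by an unlink
$O=O_1\cup\dots\cup O_k$, such that $s_i$ is a meridian of $D_i$ and
\[ B^4\sm\nu D=T\cup_{M\times\{0\}}(M\times I). \]
Here $\nu$ denotes an open tubular neighbourhood, which may be taken as thin as
we like. We have
\[ M\times\{1\}=(S^3\sm\nu O)\cup\bigcup_{i=1}^k (D_i\times S^1). \]
All unknotted solid tori in $S^3$ are equivalent, so we may take
$V=S^3\sm\nu O_1$. Put $N=B^4\sm\nu D_1$. Then
$(N,V)\cong(V\times I,V\times\{0\})$. In $\pi_1(N)\cong\ZZ$, the element $s_1$ is
a generator and the other $s_i$ are trivial. Hence \emph{every tip of $T$
generates $\pi_1(N)$}.

The annulus $A$ may intersect $D$. Make the intersection transverse, and choose
$\nu D$ so thin that it meets $A$ in normal disks. Then $P=A\sm\nu D$ is a
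connected planar surface in $M\times I$. Its boundary consists of $c$ in
$M\times\{0\}$ and a link $L$ in $M\times\{1\}$, made up of $J$ and some circles
$\{p\}\times S^1\subset D_i\times S^1$. Push the points $p$ out through
$\partial D_i$. After this isotopy, $L$ lies in $S^3\sm\nu O$ and consists of $J$
and some small meridians of $O$. In particular, \emph{as a link in $S^3$, $L$ is
the split union of $J$ and an unlink}.

Next we put $P$ in normal form with respect to the projection to $I$. All minima
lie below the saddles, all maxima lie above them, and the saddles are represented
by disjoint bands in one level, so they can be performed in any order. This is
the normal form of~\cite{KSS82}. It is obtained by general position for points
and arcs in the levels, and so it is available in $M\times I$. Just above the
minima we see $c$ together with an unlink. As $P$ is connected, some of the bands
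join these components in the pattern of a tree. Perform those saddles first. The
resulting level is a knot $Q\subset M$, and the part of $P$ below it is a
concordance from $c$ to $Q$.

Now read the part of $P$ above $Q$ downwards. Suppose that $L$ has $a$
components, that there are $b$ maxima, and that $e$ saddles remain. Then $Q$ is
obtained by attaching $e$ bands to the split union of $L$ and a $b$-component
unlink. This part of $P$ is connected and planar with $a+1$ boundary circles. Its
Euler characteristic is thus $b-e=1-a$, so $e=a+b-1$. By an isotopy of $M$ that
fixes $L$, shrink the unlink into a small ball in $S^3\sm\nu O$ and push the bands
off the solid tori $D_i\times S^1$. Now $Q\subset S^3\sm\nu O\subset V$. As a
knot in $S^3$, it is obtained from the split union of $J$ and an
$(a+b-1)$-component unlink by attaching $a+b-1$ bands. These bands and the disks
bounded by the unlink give a concordance from $J$ to $Q$, which proves~(1).

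Regard $Q$ as a knot in $M\times\{1\}$. It cobounds with $c$ an annulus
$A'\subset M\times I\subset N$ that meets $T$ only in $c$. Since $c$ is
null-homotopic in $T$, the knot $Q$ is null-homotopic in $N$, and hence in $V$.
The cover $V_n\times I\to N$ restricts to a regular cover of $T$ in which no tip
lifts to a closed loop. A lift of $A'$, followed by the disk from
Lemma~\ref{lem:tower}, is a slice disk for the corresponding lift of $Q$. This
proves~(2). Finally, if $J$ is topologically slice, then $c$ bounds a locally
flat disk in $T$ by (T3), and the union of this disk with $A'$ proves~(3).
\end{proof}

We now place this knot along the boundary of the essential disk and cancel its
classical concordance class with a local knot.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta\subset X$ be an essential disk with boundary $\gamma$. Identify a
product neighbourhood $\Delta\times D^2$ with $B^4$, preserving orientations. It
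meets $Y$ in the solid torus $V=\gamma\times D^2$, which is unknotted in
$\partial B^4$. In the topological case, such a neighbourhood exists and can be
chosen to extend a smooth tubular neighbourhood of
$\gamma$~\cite[Section 9.3]{FQ90}. Let $Q\subset V$ be the knot that
Lemma~\ref{lem:pattern} provides for $-J$, and set
\[ K_J:=Q\mathbin{\#}J\subset V\subset Y, \]
where $J$ is tied into $Q$ inside a small ball. This knot is null-homotopic in
$V$. In $\partial B^4$ it is concordant to $-J\mathbin{\#}J$, so it bounds a disk
in $B^4\subset X$. This proves~(1).

Let $n$ be the order of $\gamma$ in $\pi_1(Y)$. Since $\Delta$ is essential, we
have $2\leq n\leq\infty$, and each component of the preimage of $V$ in $\wt Y$ is
a copy of $V_n$. A lift $\wt Q$ of $Q$ projects homeomorphically to $Q$, so the
corresponding lift of $K_J$ is $\wt Q\mathbin{\#}J$. By Lemma~\ref{lem:pattern},
the knot $\wt Q$ is concordant to a local unknot in
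$V_n\times I\subset\wt Y\times I$. Tying $J$ along a spanning arc of this
concordance shows that $K_J$ unwinds to $J$. This proves~(2).

If $J$ is topologically slice, then $K_J$ is topologically concordant to $Q$,
which is topologically slice in $V\times I\subset Y\times I$. The converse
follows from (2) and Lemma~\ref{lem:obstruction}. This proves~(3).
\end{proof}

\section{Handlebodies without deep slice knots}\label{sec:handlebodies}
In this section, we extend the theorem of Klug and Ruppik to manifolds with
$1$-handles. By a \emph{$2$-handlebody} we mean a compact connected $4$-manifold
built from handles of index at most two. Its boundary is connected.

\subsection{The boundary}
Theorem~\ref{thm:main} leaves very few possibilities for the boundary.

\begin{lemma}\label{lem:boundary}
Let $X$ be a $2$-handlebody without null-homotopic deep slice knots, and let
$Y=\partial X$. Then $\pi_1(Y)\to\pi_1(X)$ is an isomorphism, and
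$Y\cong\#^r S^1\times S^2$ for some $r\geq 0$.
\end{lemma}
\begin{proof}
The map $\pi_1(Y)\to\pi_1(X)$ is surjective, and its kernel is normally generated
by the belt circles of the $2$-handles. By Theorem~\ref{thm:main} and
Lemma~\ref{lem:obstruction}, the manifold $X$ contains no essential disk. So the
belt circles are null-homotopic and the map is an isomorphism.

The classifying map of $Y$ therefore extends over $X$, and $[Y]$ maps to zero in
$H_3(\pi_1(Y))$. Suppose that $Y$ has a prime summand $Y'$ other than $S^3$ and
$S^1\times S^2$. Collapsing the other summands shows that $[Y']$ maps to zero in
$H_3(\pi_1(Y'))$. But either $Y'$ is aspherical, or its fundamental group has
finite order $q>1$ and $[Y']$ generates $H_3(\pi_1(Y'))\cong\ZZ/q$. Both cases
are contradictory.
\end{proof}

\subsection{The intersection form}
The remaining case follows the argument that Klug and Ruppik gave for boundary
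$S^3$. It uses Rokhlin's inequality~\cite{Ro71}: if $Z$ is a closed simply
connected $4$-manifold and $\xi\in 2H_2(Z)$ is represented by an embedded sphere,
then
\begin{equation}\label{eq:rokhlin}
\left|\sigma(Z)-\tfrac14\,\xi\cdot\xi\right|\leq b_2(Z).
\end{equation}

\begin{theorem}\label{thm:handlebody}
Let $X$ be a $2$-handlebody without null-homotopic deep slice knots. Then for some
$r\geq 0$, the boundary of $X$ is $\#^r S^1\times S^2$ and $X$ is homotopy
equivalent to a wedge of $r$ circles.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:boundary} identifies $Y=\partial X$ and shows that $\pi_1(X)$ is
free of rank $r$. A finite $2$-complex with free fundamental group is homotopy
equivalent to a wedge of circles and $2$-spheres~\cite[Proposition 3.3]{Wa65}, so
it is enough to show that $H_2(X)=0$.

Add an exterior collar $Y\times I$ to $X$, attach $2$-handles along the $r$
circles $S^1\times\{\mathrm{pt}\}$, and cap off the resulting $3$-sphere. This
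gives a closed simply connected manifold $Z$. The attaching circles form a basis
of $H_1(X)$, so $H_2(X)\cong H_2(Z)$. The intersection form of $X$ is thus
unimodular, and $H_2(X)\to H_2(X,Y)$ is injective.

If $H_2(X)\neq 0$, then some class has nonzero square, and a large even multiple
$\xi$ of it violates~\eqref{eq:rokhlin}. The cocores of the $2$-handles generate
$H_2(X,Y)$. Joining parallel copies of them by bands along the boundary, we
represent the image of $\xi$ by an embedded disk. Its boundary is null-homotopic
in $Y$, so by hypothesis it bounds a second disk in the exterior collar. The two
disks form an embedded sphere in the class $\xi$, which is a contradiction.
\end{proof}

For Stein domains, this gives a complete classification.

\begin{corollary}
A connected Stein domain of real dimension four has no null-homotopic deep slice
knots if and only if it is diffeomorphic to $\natural^r S^1\times B^3$ for some
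$r\geq 0$.
\end{corollary}
\begin{proof}
A Stein domain is a $2$-handlebody, and by a theorem of Eliashberg, every Stein
filling of $\#^r S^1\times S^2$ is diffeomorphic to
$\natural^r S^1\times B^3$~\cite[Theorem 16.9]{CE12}. One direction thus follows
from Theorem~\ref{thm:handlebody}. Conversely, as observed in~\cite{KR21}, a
generic disk in $\natural^r S^1\times B^3$ misses the core graph and so lies in a
collar.
\end{proof}

It remains open whether every smooth compact contractible $4$-manifold with
boundary other than $S^3$ contains a smooth essential disk; compare~\cite{Da20}.
By Corollary~\ref{cor:akbulut}, a positive answer would complete the smooth case
of Akbulut's problem. The difficulty is that in the presence of $3$-handles, the
belt circles may all meet the attaching spheres and so fail to reach the boundary.

\end{document}
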